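\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title[Inverting the occupation field at any intensity]
{Inverting the occupation field of a loop-soup of any intensity on a metric graph}
\author{Claude}
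\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lupu, Sabot and Tarr\`es recovered the random walk loop-soup of intensity $1/2$
from the discrete Gaussian free field, by means of a self-interacting walk which
consumes Poisson stacks. We give an explicit inversion for every intensity
$\alpha\ge0$, on graphs with arbitrary cycles, conditional on the whole occupation
field of the metric graph. The initial stacks follow a loop model with weight
$2\alpha$ per cycle, whose edge weights are theta series in the integral of the
inverse of the field. For $\alpha=1/2$ it is enough to replace the Poisson stacks
by block counts of Kingman coalescents. We also describe the conditioned Brownian
path, until it first exhausts the field, through a Doob transform of a Brownian
motion on a growing graph.
\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

The occupation field of a family of Markovian paths records the time spent at each
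point and forgets the order of the visits. Isomorphism theorems identify its law.
For a loop-soup of intensity $\alpha=1/2$ it is half the square of a Gaussian free
field (GFF) \cite{LJ}, and fixing its value at one vertex gives the generalized
second Ray-Knight theorem \cite{EKMRS}. Lupu \cite{Lu1} carried this coupling to
the metric graph, where the sign components of the GFF are the clusters of loops.

To invert such a coupling is to find the law of the paths given the field. The
known inversions fall into two groups. In the first, the graph is arbitrary and
$\alpha=1/2$. On a discrete graph, Sabot and Tarr\`es \cite{ST} and Werner
\cite{We1} conditioned on the square of the GFF, and Lupu, Sabot and Tarr\`es
\cite{LST1} on the signed GFF. A\"id\'ekon \cite{Ai} conditioned on the whole
metric graph field. He proved that the edges crossed an odd number of times then
form a uniform even subgraph of the clusters (see also \cite{We2}), which reduces
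the problem to single edges.

In the second group the intensity is arbitrary and there are no cycles. It begins
with the work of Aldous \cite{Al} and of Warren and Yor \cite{WY} on linear
Brownian motion given its local times, which is the case $\alpha=0$. After the
case $\alpha=1/2$ in \cite{LST2}, all intensities on the line were treated by
A\"id\'ekon, Hu and Shi \cite{AHS} and by Dremaux \cite{Dr}. Li and Zheng
\cite{LZ} treated trees. The question for a general metric graph is raised in the
introduction of \cite{AHS}, where it is pointed out that the Markovian properties
available at $\alpha=1/2$ are lost at other intensities.

\medskip

Here we remove both restrictions at once. We first set up the notation.

Let $\G=(V,E)$ be a connected graph, with no self-loops or multiple edges, with
conductances $W_e>0$ and killing rates $\kappa_y\ge0$. It is finite except in
Section \ref{SecInfinite}. The ends of an edge $e$ are $e_-$ and $e_+$. The metric
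graph $\tG$ is obtained by replacing $e$ with an interval $I_e$ of length
$1/(2W_e)$. Fix $x_0\in V$. Let $B$ be the Brownian motion on $\tG$ started from
$x_0$, and let $\ell_z(t)$ be its local times. Its \emph{trace} on $V$, that is $B$
in the clock $\sum_{y\in V}\ell_y(t)$, is the Markov jump process $X$ with jump
rates $W_e$ and killing rates $\kappa_y$. For $u>0$, let $T_u$ and $\tau_u$ be the
times at which the local time at $x_0$ of $B$, respectively of $X$, exceeds $u$.
Statements about these times are conditional on survival until then.

For $\alpha\ge0$, let $\tL^0_\alpha$ be an independent Brownian loop-soup of
intensity $\alpha$ in $\tG\setminus\{x_0\}$. It is empty if $\alpha=0$. Writing
$L$ for occupation fields, we set
\[
\Lambda_z(t)=L_z(\tL^0_\alpha)+\ell_z(t),\qquad \lambda_z=\Lambda_z(T_u),
\qquad z\in\tG,
\]
and
\begin{equation}\label{EqJr}
J_e=2W_e\sqrt{\lambda_{e_-}\lambda_{e_+}},\qquad
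r_e=\int_{I_e}\frac{dz}{\lambda_z}.
\end{equation}
An edge $e$ is \emph{open} if $\lambda>0$ on all of $I_e$, and \emph{closed}
otherwise. When $\alpha=1/2$, give independent uniform signs to the components of
$\{\lambda>0\}$, with the sign $+$ at $x_0$. Then
$\tilde\varphi=\pm\sqrt{2\lambda}$ is the metric graph GFF with value $\sqrt{2u}$
at $x_0$ \cite{Lu1,LST1}.

The process of \cite{LST1}, which we call the \emph{token walk}, starts from $x_0$
with a stack of tokens on each edge and a reserve $l_y=\lambda_y$ at each vertex.
While it is at $x$, the reserve $l_x$ decreases at unit speed, and each token
adjacent to $x$ is removed at rate $1/(2l_x)$. Suppose that a token of $e$ is
removed. If the ends of $e$ are still connected by edges carrying tokens, the walk
crosses $e$ with probability $1/2$. If not, it takes position at the end which is
still connected to $x_0$. It stops when $l_{x_0}=0$.

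\begin{theorem}[\textbf{Lupu, Sabot and Tarr\`es}, Theorem 9 in \cite{LST1}]
\label{ThmLST}
Let $\alpha=1/2$. Given $(\tilde\varphi_y)_{y\in V}$, the path
$(X_{\tau_u-t})_{t\le\tau_u}$ is distributed as the token walk with independent
initial stacks, Poisson of mean $2J_e$ if
$\tilde\varphi_{e_-}\tilde\varphi_{e_+}>0$ and empty otherwise.
\end{theorem}

Our main result, Theorem \ref{ThmMain}, gives a walk of this kind for every
$\alpha\ge0$, conditional on $\lambda$ on the vertices and on any chosen set of
intervals $I_e$. Applied to subdivisions of $\G$, it determines the law of the
whole Brownian path given $\lambda$. The key point is that the Pitman-Yor
decomposition of Bessel bridges \cite{PY} can be inverted with a Neumann series.
This gives the exact likelihood of the field on $I_e$ given the number of crossings
of $e$, and shows that only $r_e$ matters. No Markov property of the field is
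needed.

The case where only the vertices are observed is the easier part. Li and Zheng
\cite{LZ} announce a work on general graphs, which we have not seen and which may
overlap with that case.

\medskip

Section \ref{SecBack} collects the facts we need on loop-soups, Bessel bridges and
pairings. The results are stated in Section \ref{SecInv}: the general inversion in
Section \ref{SecStacks}, its form for the GFF in Section \ref{SecKingman}, a
description by a diffusion in Section \ref{SecDriver}, and the reconstruction of
all the loops in Section \ref{SecSoup}. Theorem \ref{ThmMain} is proved in Section
\ref{SecProof}, and the two other descriptions in Section \ref{SecProof2}.

\section{Loop-soups, Bessel bridges and pairings}\label{SecBack}

\subsection{Loop-soups}
Let $D=V\setminus\{x_0\}$ and $q_y=\kappa_y+\sum_{e\ni y}W_e$. The trace of
$\tL^0_\alpha$ on $V$ is the loop-soup of $X$ in $D$ \cite{Lu1}. Let $n^0_e$ be its
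number of crossings of $e$, in either direction, and let $l^0_y$ be its occupation
field. For $s_e\in[0,1]$ and $\chi_y\ge0$ one has \cite{LJ}
\begin{equation}\label{EqLJ}
\E\Big[\prod_e s_e^{n^0_e}\,e^{-\sum_y\chi_yl^0_y}\Big]
=\Delta^\alpha\det(q+\chi-sW)^{-\alpha},\qquad \Delta=\det(q-W).
\end{equation}
The matrices are indexed by $D$, $q+\chi$ is diagonal, and $sW$ is symmetric with
entries $s_eW_e$.

\begin{proposition}[Proposition 3.7 in \cite{LST1}, after \cite{LJ}]\label{PropPD}
Let $\alpha>0$ and $\kappa\not\equiv0$. Conditional on their total local time at
$x_0$ being $u$, the loops through $x_0$ of the soup of intensity $\alpha$ on $\G$
can be obtained as follows. Divide $[0,u]$ by an independent Poisson-Dirichlet
partition $PD(0,\alpha)$, and cut $(X_t)_{t\le\tau_u}$ when its local time at $x_0$
reaches the division points.
\end{proposition}

\subsection{Squared Bessel bridges}
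Fix an interval of length $\rho=1/(2W)$ and $a,b\ge0$. Put $J=2W\sqrt{ab}$, and
$r=\int dz/f(z)$ for a positive path $f$. For $\nu>-1$, let $Q^\nu_{a,b}$ be the
law of the squared Bessel bridge from $a$ to $b$ of \emph{index} $\nu$, that is of
dimension $2\nu+2$. For $\nu\ge-1$, let $\Pi^\nu_{a,b}$ be the law of the sum of
three independent processes:
\begin{itemize}
\item a squared Bessel process of dimension $0$ started from $a$ at the left end,
conditioned to vanish before the right end;
\item the same process started from $b$ at the right end and run leftwards;
\item a squared Bessel bridge of dimension $2\nu+2$ from $0$ to $0$, which is null
if $\nu=-1$.
\end{itemize}
Let now $a,b>0$. If $\nu\ge0$, both laws are carried by positive paths. For
$\nu>-1$, the decomposition of Pitman and Yor \cite[Section 5]{PY} reads
\begin{equation}\label{EqPY}
I_\nu(J)\,Q^\nu_{a,b}=\sum_{j\ge0}\frac{(J/2)^{\nu+2j}}{j!\,\Gamma(\nu+j+1)}\,
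\Pi^{\nu+2j}_{a,b},
\end{equation}
where $I_\nu$ is the modified Bessel function. The absolute continuity relation
between Bessel processes (\cite[Chapter XI]{RY}, and \cite{GY} for $\nu<0$) gives
\begin{equation}\label{EqHW}
I_\nu(J)\,Q^\nu_{a,b}=e^{-\nu^2r/2}\,I_0(J)\,Q^0_{a,b}
\qquad\text{on the set of positive paths.}
\end{equation}

\subsection{Distribution of the field conditional on the traces}
Let $n_e(t)$ be the sum of $n^0_e$ and of the number of crossings of $e$ by $X$ up
to time $t$. The next lemma is standard, see \cite[Sections 2 and 3]{Lu1}.

\begin{lemma}\label{LemEdges}
Stop $X$ at a fixed time or at $\tau_u$, and stop $B$ at the corresponding time.
Let $n$ and $\Lambda$ be the crossing numbers and the field at that time.
Conditional on the traces on $V$ of the path and of $\tL^0_\alpha$, the
restrictions of $\Lambda$ to the intervals $I_e$ are independent, with laws
$\Pi^{\alpha-1+n_e}_{\Lambda_{e_-},\Lambda_{e_+}}$.
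\end{lemma}

\begin{proof}
The path and the loops are rebuilt from their traces by inserting independent
excursions, and by adding the loops which avoid $V$. The excursions from $e_\pm$
into $I_e$ which do not reach the other end form a Poisson process, run up to local
time $\Lambda_{e_\pm}$. By the second Ray-Knight theorem they give the two
processes of dimension $0$. Each crossing is a three-dimensional Bessel process
stopped at the far end, and its local times form a bridge of dimension $2$ from $0$
to $0$ \cite[Chapter XI]{RY}. The loops inside $I_e$ give a bridge of dimension
$2\alpha$ from $0$ to $0$ \cite{Lu2}. The dimensions of these bridges add up to
$2\alpha+2n_e$.
\end{proof}

\subsection{Pairings}
We use the combinatorics of the random wire model \cite{BU}. Given $n\in\N^E$,
place $n_e$ labelled \emph{links} on each edge $e$, and let
$d_y(n)=\sum_{e\ni y}n_e$. A \emph{pairing} $\pi$ is a perfect matching, at each
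vertex, of the ends of links located there. It arranges the links into $|\pi|$
cycles. With $0^0=1$, let
\[
c(n)=\sum_\pi(2\alpha)^{|\pi|}.
\]
For $x\in V$, add an auxiliary link with one end at $x$ and one at $x_0$. Summing
over the pairings of this enlarged family, let
\[
c(n;x)=\sum_\pi(2\alpha)^{|\pi|-1},\qquad
k_y(n;x)=\tfrac12\big(d_y(n)+\one_{\{y=x\}}+\one_{\{y=x_0\}}\big).
\]
Note that $c(n;x)=0$ unless all the $k_y(n;x)$ are integers.

\begin{lemma}\label{LemPair}
Adding a link with both ends at a vertex which already carries $2m$ ends multiplies
$\sum_\pi(2\alpha)^{|\pi|}$ by $2\alpha+2m$. Moreover, let $d=d_{x_0}(n)$. Then
$c(n;x_0)=c(n)$ if $d=0$, and
\begin{equation}\label{EqRec}
\sum_{e=\{x,y\}}n_e\,c(n-\delta_e;y)=
\begin{cases}
c(n;x)&\text{if }x\ne x_0,\\[2pt]
\frac{d}{2\alpha+d}\,c(n;x_0)&\text{if }x=x_0\text{ and }d>0,
\end{cases}
\end{equation}
where the sum runs over the edges adjacent to $x$.
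\end{lemma}

\begin{proof}
The new link either closes on itself, which creates a cycle, or is inserted into
one of the $m$ pairs in one of two directions, which does not. For $m=0$ this gives
$c(n;x_0)=c(n)$ when $d=0$. Suppose that the auxiliary end at $x$ is matched with a
link of $e=\{x,y\}$. Merging the two links gives an auxiliary link from $y$ to
$x_0$. So the left side of \eqref{EqRec} is the weight of the pairings in which the
auxiliary link does not close on itself. If $x\ne x_0$ this is all of $c(n;x)$. If
$x=x_0$ it is the fraction $d/(2\alpha+d)$ of it, by the first argument.
\end{proof}

\section{Inversion at an arbitrary intensity}\label{SecInv}

\subsection{A description via stacks of links}\label{SecStacks}

\begin{definition}\label{DefWalk}
The state of the \emph{link walk} consists of a position $x$, stacks $n\in\N^E$
with $c(n;x)>0$, and reserves $(l_y)_{y\in V}$. Let
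\[
\beta=\alpha+\frac{d_x(n)-1}2\quad\text{if }x\ne x_0,\qquad
\beta=\frac{d_{x_0}(n)}2\quad\text{if }x=x_0.
\]
\begin{itemize}
\item The walk stays at $x$ for a fraction of $l_x$ which is an independent
$\mathrm{Beta}(1,\beta)$ variable, equal to $1$ if $\beta=0$. This time is
subtracted from $l_x$.
\item If $x=x_0$ and $d_{x_0}(n)=0$, the walk then stops.
\item Otherwise it chooses an edge $e=\{x,y\}$ with probability proportional to
$n_e\,c(n-\delta_e;y)$, removes one link from $e$, and jumps to $y$.
\end{itemize}
\end{definition}

By \eqref{EqRec} the choice is always possible, and the walk stops after finitely
many steps. For $\beta>0$, the first rule says that it leaves $x$ at rate
$\beta/l_x$, where $l_x$ is the current reserve.

It remains to choose the initial stacks. For $\nu>-1$ and $r>0$, let
\begin{equation}\label{EqTheta}
\theta_\nu(r)=\sum_{j\ge0}\eta_j(\nu)\,e^{-(\nu+2j)^2r/2},\qquad
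\eta_j(\nu)=(-1)^j\,\frac{(\nu+2j)\,\Gamma(\nu+j)}{j!},
\end{equation}
with $\eta_0(\nu)=\Gamma(\nu+1)$. As $\nu\downarrow-1$ the poles of the first two
terms cancel, and $\theta_\nu$ converges locally uniformly to
\[
\theta_{-1}(r)=(2r-1)e^{-r/2}+\sum_{j\ge2}(-1)^j\frac{2j-1}{j(j-1)}\,
e^{-(2j-1)^2r/2}.
\]
Fix a set $F\subset E$ of observed edges, and let $\lambda^F$ be the restriction of
$\lambda$ to $V\cup\bigcup_{e\in F}I_e$. With $J_e$ and $r_e$ as in \eqref{EqJr},
set for $m\in\N$
\[
a_e(m)=\begin{cases}
\theta_{\alpha-1+m}(r_e)&\text{if $e\in F$ is open},\\
\one_{\{m=0\}}&\text{if $e\in F$ is closed},\\
(J_e/2)^m&\text{if }e\notin F.
\end{cases}
\]
With $1/\Gamma(0)=0$, consider the probability on $\N^E$ proportional to
\begin{equation}\label{EqStacks}
c(n;x_0)\prod_{y:\,\lambda_y>0}\frac1{\Gamma(\alpha+k_y(n;x_0))}
\prod_{e\in E}\frac{a_e(n_e)}{n_e!}.
\end{equation}
The proof will show that these weights are non-negative, and that their sum is
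a.s.\ positive and finite.

\begin{theorem}\label{ThmMain}
Let $\alpha\ge0$, $u>0$ and $F\subset E$. Conditional on $\lambda^F$, the
right-continuous version of $(X_{\tau_u-t},n(\tau_u-t))_{t\le\tau_u}$ has the law
of the position and the stacks of the link walk started from $x_0$, with reserves
$(\lambda_y)_{y\in V}$ and with stacks of law \eqref{EqStacks}. In particular the
final stacks and reserves have the conditional law of $(n^0,l^0)$.
\end{theorem}

On an infinite graph, the conditional law of the path is an almost sure limit of
such laws (Proposition \ref{PropInfinite}).

Adding vertices inside the intervals $I_e$ changes neither $B$ nor $\lambda$. So
the theorem also describes the continuous path.

\begin{corollary}\label{CorPath}
Consider subdivisions of $\G$ with mesh tending to $0$. On each of them run the
walk of Theorem \ref{ThmMain} with all edges observed, and multiply the holding
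times at each vertex by half the total length of the adjacent edges. For almost
every $\lambda$, these paths converge in law, for the uniform topology, to
$(B_{T_u-t})_{t\le T_u}$ conditional on $\lambda$.
\end{corollary}

\begin{proof}
The modified clock of the trace is a Riemann sum for $\int\ell_z(t)\,dz=t$. By the
joint continuity of local times it converges to $t$ uniformly on $[0,T_u]$. Hence
the modified traces, extended by $x_0$ after their lifetimes, converge a.s.\ to the
Brownian path. It remains to condition on $\lambda$.
\end{proof}

\subsection{The signed free field and Kingman's coalescent}\label{SecKingman}

In general the choice of an edge in Definition \ref{DefWalk} depends on the stacks
through the polynomial $c$. For $\alpha=1/2$ the rule of \cite{LST1} can be kept
unchanged. Let $K(r)\ge1$ be the number of blocks at time $r$ in Kingman's
coalescent, started from infinitely many blocks, each pair merging at rate $1$.

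\begin{theorem}\label{ThmKingman}
Let $\alpha=1/2$. Conditional on $(\tilde\varphi_z)_{z\in\tG}$, the path
$(X_{\tau_u-t})_{t\le\tau_u}$ has the law of the token walk with independent
initial stacks, distributed as
\[
K\Big(\int_{I_e}\frac{2\,dz}{\tilde\varphi_z^2}\Big)
\]
if $\tilde\varphi$ has no zero on $I_e$, and empty otherwise. Conditional on
$(\tilde\varphi_y)_{y\in V}$ only, these are the Poisson stacks of Theorem
\ref{ThmLST}.
\end{theorem}

Thus, on a finite graph, Theorem \ref{ThmLST} is an average of Theorem
\ref{ThmKingman}. That Kingman's coalescent, in the clock $\int dz/\lambda_z$,
governs a Brownian excursion given its local times was found by Aldous \cite{Al}.
For related subordinations of the coalescent, see \cite{GS}.

\subsection{An alternative description via a driving diffusion}\label{SecDriver}

In this section we work on the event that $\lambda>0$ on all of $\tG$; see Remark
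\ref{RemZeros} for the other case. Let $\check B_t=B_{T_u-t}$, and let
$\check\Lambda(t)=\Lambda(T_u-t)$ be the field that $\check B$ has not yet
consumed. Let $\check T$ be the first time at which $\check\Lambda(t)$ has a zero.
If $\alpha\ge1$, the field of $\tL^0_\alpha$ is positive off $x_0$, so that our
event has probability one and $\check T=T_u$.

As on the line \cite{LST2,AHS,Dr}, we measure distances at time $t$ with
$dz/\check\Lambda_z(t)$, and we use the clock
$s(t)=\int_0^t\check\Lambda_{\check B_v}(v)^{-2}dv$. By the occupation formula, for
every Borel set $I$ and $t<\check T$,
\begin{equation}\label{EqGrow}
\int_I\frac{dz}{\check\Lambda_z(t)}=\int_I\frac{dz}{\lambda_z}
+\int_0^t\one_{\{\check B_v\in I\}}\,ds(v).
\end{equation}
Borrowing a term from \cite{Dr}, we call \emph{driver} the finite-dimensional
process, indexed by $s$, made of the lengths of the edges, the edge containing
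$\check B$, and the distances from $\check B$ to its two ends.

\begin{definition}\label{DefGrow}
The \emph{Brownian motion on the growing graph} starts from a vertex $y$ and from
edge lengths $(r_e)$. It moves as a Walsh Brownian motion on the edges adjacent to
$y$, with equal weights and with drift $1/2$ away from $y$. The length of the edge
it occupies grows at unit speed. When its distance from $y$ reaches the current
length of that edge, it starts afresh from the other end.
\end{definition}

Let $\Lambda$ be a positive field and $p\in\tG$. Make $p$ a vertex if it is not
one, compute the $r_e$ from $\Lambda$, and set
\begin{equation}\label{EqZ}
\cZ_\alpha(\Lambda;p)=\sum_{n}\frac{c(n;p)}{\prod_y\Gamma(\alpha+k_y(n;p))}
\prod_e\frac{\theta_{\alpha-1+n_e}(r_e)}{n_e!}.
\end{equation}

\begin{theorem}\label{ThmDriver}
Condition on $\lambda$, assumed positive on $\tG$.
\begin{itemize}
\item[(i)] If $\alpha=1/2$, then $s(\check T)=\infty$ and the driver is the
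Brownian motion on the growing graph started from $x_0$ and $(r_e)_{e\in E}$. The
path $(\check B_t)_{t<\check T}$ is a measurable function of $\lambda$ and of the
driver.
\item[(ii)] Let $\alpha\ge0$ and $\gamma=\alpha-1/2$. For almost every $t$, on
$\{t<\check T\}$, the conditional law of $(\check B_v)_{v\le t}$ has density
$M_t/M_0$ with respect to the one in \textup{(i)}, where
\[
M_t=e^{s(t)/8}\,\cZ_\alpha(\check\Lambda(t);\check B_t)\,
\check\Lambda_{x_0}(t)^{-\gamma}\prod_{y\in V}\check\Lambda_y(t)^{\gamma(1-\deg(y)/2)}.
\]
\end{itemize}
\end{theorem}

On the line, (i) is the result of \cite{LST2}, where an extension to metric graphs
is mentioned without details. For $\alpha<1$, Theorem \ref{ThmDriver} says nothing
about the path after $\check T$. That part is covered by Corollary \ref{CorPath}.

\begin{remark}\label{RemZeros}
If $\lambda$ has zeros, subdivide $\G$ and let $\G'$ be the cluster of open edges
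of $x_0$. The weights \eqref{EqStacks} factorize over clusters. So the traces of
$\check B$ on the subdivisions of $\G'$ have the same conditional laws as if the
graph were $\G'$, and Theorem \ref{ThmDriver} for $\G'$ applies until $\check B$
leaves $\G'$. As the mesh tends to $0$, these clusters exhaust the component of
$x_0$ in $\{\lambda>0\}$.
\end{remark}

\subsection{Inversion for the whole loop-soup}\label{SecSoup}

Let $\alpha>0$ and $\kappa\not\equiv0$. In this section $\lambda$ is the occupation
field of the full soup $\tL_\alpha$ on $\tG$. Enumerate $V$ as $x_1,x_2,\dots$ We
iterate over the roots as in \cite[Section 3.4]{LST1}.

\begin{theorem}\label{ThmSoup}
Conditional on $\lambda^F$, the crossing numbers of $\tL_\alpha$ have the law
proportional to
\begin{equation}\label{EqSoup}
c(n)\prod_{y\in V}\frac1{\Gamma(\alpha+d_y(n)/2)}\prod_{e\in E}\frac{a_e(n_e)}{n_e!}.
\end{equation}
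Start with these stacks and with the reserves $(\lambda_y)_{y\in V}$. For
$i=1,2,\dots$, run the link walk with $x_i$ in the role of $x_0$, on the stacks and
reserves that remain, and cut its path as in Proposition \ref{PropPD}. The
resulting loops have the conditional law of the trace of $\tL_\alpha$ on $V$.
\end{theorem}

\begin{proof}
Take $x_0=x_1$ and condition on $\lambda_{x_1}=u$. By Proposition \ref{PropPD} we
are in the setting of Theorem \ref{ThmMain}. Lemma \ref{LemPair} gives
$c(n;x_0)=c(n)(\alpha+d_{x_0}(n)/2)/\alpha$, so \eqref{EqStacks} and
\eqref{EqSoup} are proportional. By Lemma \ref{LemEdges}, the trace is independent
of $\lambda^F$ given its crossing numbers and its local times on $V$. Given these,
the first walk produces the loops through $x_1$; reversing them does not change
their law. The other loops form an independent soup in $V\setminus\{x_1\}$, whose
crossing numbers and local times are the remaining stacks and reserves. We conclude
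by induction, in each component of $V\setminus\{x_1\}$.
\end{proof}

For $F=E$, passing to subdivisions as in Corollary \ref{CorPath} gives the law of
$\tL_\alpha$ conditional on its occupation field.

\begin{remark}
Let $\G$ be a cycle with all edges open and observed. The crossing numbers are all
odd or all even. By \eqref{EqBound} below, as $\min_er_e\to\infty$ the two cases
are dominated in \eqref{EqSoup} by $n\equiv1$ and $n\equiv0$. Hence
\[
\frac{\Pb(\text{odd}\mid\lambda)}{\Pb(\text{even}\mid\lambda)}\sim
2\alpha\,e^{-(\alpha-1/2)\sum_er_e}.
\]
So the uniform parity of \cite{Ai,We2} holds at no intensity other than $1/2$.
\end{remark}

\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

\subsection{Case of a finite graph}

Steps 1 and 2 take place on the discrete graph. They give the joint law of the
crossing numbers and the local times, and show that the reversed path given both is
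the link walk. Conditioning on the crossings first is the approach of
\cite{We1,LZ}. Step 3 computes the likelihood of the field on one edge. Step 4
combines the two by Bayes' formula.

We write $g_a(dl)=l^{a-1}dl/\Gamma(a)$ for $a>0$, and $g_0=\delta_0$, so that
$g_a*g_b=g_{a+b}$.

\medskip
\noindent{\bf Step 1:} We start with the loop-soup alone.

\begin{lemma}\label{LemSoup}
For $n$ such that $d_{x_0}(n)=0$,
\[
\Pb(n^0=n,\ l^0\in dl)=\Delta^\alpha c(n)\prod_e\frac{W_e^{n_e}}{n_e!}
\prod_{y\in D}e^{-q_yl_y}g_{\alpha+d_y(n)/2}(dl_y).
\]
\end{lemma}

\begin{proof}
Let $\mathsf T$ be the symmetric matrix with small entries $t_e$ on the edges
inside $D$. We claim that
\[
\det(I-\mathsf T)^{-\alpha}=\sum_nc(n)\prod_e\frac{t_e^{n_e}}{n_e!}.
\]
If $2\alpha$ is a positive integer, the left side equals
$\E\exp(\sum_et_e\,\xi_{e_-}\!\cdot\xi_{e_+})$, for independent standard Gaussian
vectors $\xi_y$ in $\mathbb R^{2\alpha}$, and the claim is Wick's formula. The
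Taylor coefficients of both sides are polynomials in $\alpha$, so the claim holds
for all $\alpha$. Now take $\chi$ large and
$t_e=s_eW_e((q+\chi)_{e_-}(q+\chi)_{e_+})^{-1/2}$. Since
$\int e^{-vl}g_a(dl)=v^{-a}$, the measure in the statement has the transform
\eqref{EqLJ}.
\end{proof}

\noindent{\bf Step 2:} We add the path. For later use we let it end at any vertex
$x$. Let $\mathbf M_x$ be the measure $\int_0^\infty\Pb(\,\cdot\,;X_v=x)\,dv$, for
the soup together with the path $X_{[0,v]}$. Let $n$ and $l$ be their total
crossing numbers and local times on $V$, and write $k_y=k_y(n;x)$.

\begin{lemma}\label{LemPath}
Under $\mathbf M_x$, the pair $(n,l)$ has the distribution
\begin{equation}\label{EqJoint}
\Delta^\alpha\,\Gamma(\alpha+1)\,l_{x_0}^{-\alpha}\,c(n;x)
\prod_e\frac{W_e^{n_e}}{n_e!}\prod_{y\in V}e^{-q_yl_y}g_{\alpha+k_y}(dl_y).
\end{equation}
Given $(n,l)$, the reversed path is the link walk started from $(x,n,l)$. The same
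holds for the path stopped at $\tau_u$, on the event of survival, with $x=x_0$,
$l_{x_0}=u$ and the element $dl_{x_0}$ erased.
\end{lemma}

\begin{proof}
Let $y_0=x,y_1,\dots,y_m=x_0$ be the skeleton of the reversed path, and
$h_0,\dots,h_m$ its holding times. Their measure is
$\prod_iW_{y_{i-1}y_i}\prod_ie^{-q_{y_i}h_i}dh_i$. The skeleton and $n$ determine
$n^0$, and the number of visits to $y$ is $k_y-d_y(n^0)/2$. Multiply by the law in
Lemma \ref{LemSoup} and convolve at each vertex. The skeleton, $n$ and $l$ have the
joint measure
\begin{equation}\label{EqSkel}
\Delta^\alpha\frac{c(n^0)}{\prod_en^0_e!}\prod_eW_e^{n_e}\,e^{-\sum_yq_yl_y}\,
g_{k_{x_0}}(dl_{x_0})\prod_{y\in D}g_{\alpha+k_y}(dl_y).
\end{equation}

Given these data, the vertices split their local times independently. At $y\in D$,
the holding times followed by $l^0_y$ divide $l_y$ in proportions
$\mathrm{Dirichlet}(1,\dots,1,\alpha+d_y(n^0)/2)$, a zero parameter meaning a zero
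part. At $x_0$ the last part is absent. Consider a visit to $y\in D$ which is
followed by $j$ others. By stick-breaking, it uses an independent fraction
$\mathrm{Beta}(1,j+\alpha+d_y(n^0)/2)$ of the current reserve, and the current
stacks have degree $d_y(n^0)+2j+1$ at $y$. At $x_0$ the fraction is
$\mathrm{Beta}(1,j)$ and the degree is $2j$. These are the holding times of
Definition \ref{DefWalk}.

Next we compute the probability that the link walk follows this skeleton. It leaves
$x_0$ when $d_{x_0}$ equals $2(k_{x_0}-1),\dots,4,2$. By Lemma \ref{LemPair}, the
product of its transition probabilities telescopes to
\begin{equation}\label{EqTele}
\frac{\prod_en_e!}{\prod_en^0_e!}\;\frac{c(n^0)}{c(n;x)}\;
\prod_{i=1}^{k_{x_0}-1}\frac{\alpha+i}{i}.
\end{equation}
If $c(n^0)>0$, no denominator vanishes along the way, by \eqref{EqRec}. The last
product equals $\Gamma(\alpha+k_{x_0})/(\Gamma(\alpha+1)\Gamma(k_{x_0}))$. Hence
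\eqref{EqSkel} is the product of \eqref{EqJoint} and \eqref{EqTele}. As
\eqref{EqTele} sums to $1$ over the skeletons, both assertions follow.

For the path stopped at $\tau_u$, one holding time at $x_0$ is determined by the
others and its element $dh_i$ is absent. This replaces $g_{k_{x_0}}(dl_{x_0})$ by
its density at $u$, and changes nothing else.
\end{proof}

\noindent{\bf Step 3:} We invert the Pitman-Yor decomposition.

\begin{lemma}\label{LemTheta}
Let $\nu\ge-1$ and $a,b>0$. On the set of positive paths,
\begin{equation}\label{EqKey}
(J/2)^\nu\,\Pi^\nu_{a,b}=\theta_\nu(r)\,I_0(J)\,Q^0_{a,b}.
\end{equation}
Moreover $\theta_\nu>0$, and for $\nu>-1$,
\begin{gather}
e^{\nu^2r/2}\theta_\nu(r)\uparrow\Gamma(\nu+1)\quad\text{as }r\uparrow\infty,
\label{EqBound}\\
\sum_{j\ge0}\frac{\theta_{\nu+2j}(r)}{j!\,\Gamma(\nu+j+1)}=e^{-\nu^2r/2}.
\label{EqSum}
\end{gather}
\end{lemma}

\begin{proof}
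Let $\nu>-1$. Neumann's expansion \cite[\S5.2]{Wa}, written for modified Bessel
functions, is
\[
(J/2)^\nu=\sum_{j\ge0}\eta_j(\nu)\,I_{\nu+2j}(J).
\]
It converges absolutely, since $I_\mu(J)\le(J/2)^\mu e^{J^2/4}/\Gamma(\mu+1)$ for
$\mu\ge0$. We claim that it lifts to an identity between signed measures:
\begin{equation}\label{EqLift}
(J/2)^\nu\,\Pi^\nu_{a,b}=\sum_{j\ge0}\eta_j(\nu)\,I_{\nu+2j}(J)\,Q^{\nu+2j}_{a,b}.
\end{equation}
Indeed, insert \eqref{EqPY} in the right side. The double series converges
absolutely in total variation. The coefficient of
$(J/2)^{\nu+2m}\Pi^{\nu+2m}_{a,b}$ is that of $(J/2)^{\nu+2m}$ in Neumann's series,
which is $\one_{\{m=0\}}$. Applying \eqref{EqHW} to each term of \eqref{EqLift}
gives \eqref{EqKey}.

As $\nu\downarrow-1$, the bridge of dimension $2\nu+2$ tends to $0$, so
$\Pi^\nu_{a,b}\to\Pi^{-1}_{a,b}$ weakly. Test \eqref{EqKey} against a bounded
continuous functional which vanishes unless the path stays in
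$[\varepsilon,1/\varepsilon]$. On such paths $r$ lies in a compact subset of
$(0,\infty)$, where $\theta_\nu\to\theta_{-1}$ uniformly. This proves
\eqref{EqKey} for $\nu=-1$.

Under $Q^0_{a,b}$ the variable $r$ has full support in $(0,\infty)$. So
\eqref{EqKey} and continuity give $\theta_\nu\ge0$. Termwise differentiation of
\eqref{EqTheta} gives
\[
\frac d{dr}\big(e^{\nu^2r/2}\theta_\nu(r)\big)=2e^{\nu^2r/2}\theta_{\nu+2}(r)\ge0,
\]
and this extends to $\nu=-1$. A non-negative, non-decreasing analytic function on
$(0,\infty)$ which is not identically zero is positive. The limit in
\eqref{EqBound} is read from \eqref{EqTheta}. Finally, inserting \eqref{EqHW} and
\eqref{EqKey} in \eqref{EqPY} gives \eqref{EqSum} for a dense set of $r$, and both
sides are continuous by \eqref{EqBound}.
\end{proof}

With $|n|=\sum_en_e$, we have $c(n;p)\le(1+2\alpha)^{|n|}(2|n|+1)!!$. The Gaussian
decay in \eqref{EqBound} therefore makes the series \eqref{EqZ} converge, uniformly
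for $\min_er_e\ge\varepsilon$.

\medskip
\noindent{\bf Step 4:} We conclude. Let $n=n(\tau_u)$ and
$l=(\lambda_y)_{y\in V}$. By Lemma \ref{LemEdges}, the path $X$ and the field
$\lambda^F$ are independent given $(n,l)$. By Lemma \ref{LemPath}, it only remains
to check that $n$ given $\lambda^F$ has the law \eqref{EqStacks}. We have
\begin{equation}\label{EqPowers}
\prod_eW_e^{n_e}\prod_yl_y^{k_y(n;x)}=\sqrt{l_{x_0}l_x}\,\prod_e(J_e/2)^{n_e}.
\end{equation}
So \eqref{EqJoint} shows that $n$ given $l$ has the law \eqref{EqStacks} with
$F=\emptyset$. When $\alpha=0$, we take densities with respect to
$\delta_0+dl_y$. That of $g_k$ is $l_y^{k-1}/\Gamma(k)$ for $l_y>0$, and
$l_y^k=\one_{\{k=0\}}$ for $l_y=0$.

Observing the field on $I_e$ replaces the factor $(J_e/2)^{n_e}$ by the measure
$(J_e/2)^{n_e}\Pi^{\alpha-1+n_e}_{l_{e_-},l_{e_+}}$. On positive paths, by
\eqref{EqKey}, this is $\theta_{\alpha-1+n_e}(r_e)$ times a measure which does not
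depend on $n_e$. On paths with a zero it vanishes unless $n_e=0$. Bayes' formula
now gives \eqref{EqStacks}, and Theorem \ref{ThmMain} is proved. \qed

\begin{remark}
Let $0<\alpha<1$, and suppose that we observe $\lambda$ on $V$ and only the states,
open or closed, of the edges. This is the setting of the percolation inversion on
trees in \cite{LZ}. Step 4 applies on any graph. For an open edge,
$a_e(m)=(J_e/2)^m$ if $m\ge1$, and $a_e(0)$ is the probability that a path of law
$\Pi^{\alpha-1}$ is positive. Only the first term of \eqref{EqLift} charges paths
with a zero, so \eqref{EqHW} for $\nu=\pm(1-\alpha)$ gives
\[
a_e(0)=1-\Gamma(\alpha)(J_e/2)^{1-\alpha}\big(I_{\alpha-1}(J_e)-I_{1-\alpha}(J_e)\big).
\]
\end{remark}

\subsection{Case of an infinite graph}\label{SecInfinite}

Let $\G$ be infinite and locally finite. Survival until $\tau_u$ now also excludes
explosion. Let $V_i\uparrow V$ be finite connected sets containing $x_0$, and let
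$F_i$ be the set of edges of $F$ with both ends in $V_i$. Add the midpoints of
these edges to $V_i$. The traces of $B$ and $\tL^0_\alpha$ on the resulting set are
the jump process and the loop-soup of a finite network $\G_i$, with effective
conductances and killing \cite[Chapter 7]{LJ}. The halves of the edges of $F_i$ are
edges of $\G_i$ with their own conductances. We declare them to be the observed
edges.

\begin{proposition}\label{PropInfinite}
Let $\check X^i$ be the trace on $V_i$ of the walk of Theorem \ref{ThmMain} on
$\G_i$. For every bounded measurable $G$, almost surely,
\[
\E\big[G((X_{\tau_u-t})_{t\le\tau_u})\mid\lambda^F\big]
=\lim_{i\to\infty}\E\big[G(\check X^i)\mid\lambda^F\big].
\]
\end{proposition}

\begin{proof}
The proof above uses Lemma \ref{LemEdges} only for observed edges, so it applies to
$\G_i$. Let $G_i$ be the value of $G$ on the trace on $V_i$ of the reversed path,
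and let $\mathcal F_i$ be generated by $\lambda$ on $V_i$ and on the edges of
$F_i$. The $i$-th term on the right is $\E[G_i\mid\mathcal F_i]$. The path visits
finitely many vertices, so $G_i$ is eventually the value of $G$ on the path itself.
As $\mathcal F_i\uparrow\sigma(\lambda^F)$, the dominated form of the martingale
convergence theorem concludes.
\end{proof}

\section{Proofs of Theorems \ref{ThmKingman} and \ref{ThmDriver}}\label{SecProof2}

\subsection{Kingman stacks}

Let $N(r)$ be binomial with parameters $K(r)$ and $1/2$. Since $K(r)\ge1$, it is
even with probability $1/2$.

\begin{lemma}\label{LemKingman}
For $m\in\N$,
\[
\Pb(N(r)=m)=\frac{2^{m-1}}{\sqrt\pi\,m!}\,e^{r/8}\,\theta_{m-1/2}(r).
\]
\end{lemma}

\begin{proof}
Start the coalescent from finitely many blocks, with independent uniform labels in
$\mathbb Z/2\mathbb Z$ which add up at mergers. Given the partition at time $r$,
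the labels of its blocks are independent and uniform. The number of odd blocks is a
Markov chain which jumps from $i$ to $i-2$ at rate $\binom i2$, and its parity is
uniform. Let the initial number of blocks tend to infinity. We get
$\Pb(N(r)=m)=\frac12\lim_Mp_M$, provided the limit exists, where $p_M$ is the
probability that this chain started from $m+2M$ is at $m$ at time $r$.

Put $\nu=m-1/2$ and $b_i=\binom{m+2i}2=(\nu+2i)^2/2-1/8$. Then
$b_i-b_j=2(i-j)(\nu+i+j)$, and the usual formula for a pure death chain gives
\begin{align*}
p_M&=b_1\cdots b_M\sum_{j=0}^M\frac{e^{-b_jr}}{\prod_{0\le i\le M,\,i\ne j}(b_i-b_j)}\\
&=\frac{(m+2M)!}{m!\,4^MM!\,\Gamma(\nu+M+1)}\sum_{j=0}^M\eta_j(\nu)\,e^{-b_jr}\,
\frac{M!\,\Gamma(\nu+M+1)}{(M-j)!\,\Gamma(\nu+M+j+1)}.
\end{align*}
The last fraction is at most $1$ and tends to $1$. By the duplication formula, the
prefactor tends to $2^m/(m!\sqrt\pi)$.
\end{proof}

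\begin{proof}[Proof of Theorem \ref{ThmKingman}]
Given $\lambda$, the signs are independent of the path, so we may apply Theorem
\ref{ThmMain} with $F=E$. For $\alpha=1/2$ we have $c(n;x)=\prod_y(2k_y-1)!!$
whenever all the $k_y$ are integers, and then
\begin{equation}\label{EqHalf}
\frac{c(n;x)}{\prod_y\Gamma(1/2+k_y)}=2^{1+|n|}\,\pi^{-|V|/2}.
\end{equation}
By Lemma \ref{LemKingman}, the law \eqref{EqStacks} is that of independent
variables $N(r_e)$ on the open edges, conditioned on all degrees being even. In
Definition \ref{DefWalk} we have $\beta=d_x(n)/2$, and $c(n-\delta_e;y)$ does not
depend on the edge $e=\{x,y\}$. So each link adjacent to $x$ is crossed at rate
$1/(2l_x)$.

Put $K(r_e)$ tokens on each open edge. Mark each token with probability $1/2$, and
condition the marked set to have even degrees. The probability of this condition
does not depend on the heights of the stacks, as they are at least $1$. So the
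heights keep their law, and the marked tokens have the law \eqref{EqStacks}. Remove
each token adjacent to the position $x$ at rate $1/(2l_x)$, and cross the edge
exactly when the token is marked. The resulting path is the link walk.

Now reveal the mark of a token only when it is removed. By induction, given the
past, the marked set is uniform among the sets of remaining tokens whose vertices
of odd degree are $x$ and $x_0$ (none if $x=x_0$). Consider the multigraph of the
remaining tokens. A token which lies on a cycle is marked with probability $1/2$,
as one sees by switching the marks along that cycle. Any other token is marked if
and only if it separates $x$ from $x_0$. This is the rule of the token walk.

Finally, condition on $(\tilde\varphi_y)_{y\in V}$ only. The edges are independent,
and those with ends of opposite signs are closed. Any other edge is open with
probability $1-e^{-2J}$, where $J=J_e$, and then $\lambda$ has the law $Q^{1/2}$ on
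it. For $m\ge1$, \eqref{EqHW} and \eqref{EqKey} show that
$e^{r/8}\theta_{m-1/2}(r)$ has mean $(J/2)^{m-1/2}/I_{1/2}(J)$ under $Q^{1/2}$.
Recall that $I_{1/2}(J)=\sqrt{2/(\pi J)}\sinh J$. So the stack, thinned with
probability $1/2$, equals $m\ge1$ with probability
\[
(1-e^{-2J})\,\frac{J^m}{2\,m!\sinh J}=e^{-J}\frac{J^m}{m!}.
\]
The thinned stack is thus Poisson of mean $J$. Hence the generating function of the
stack is $e^{2J(v-1)}$ for $v\in[1/2,1]$, and the stack is Poisson of mean $2J$.
\end{proof}

\subsection{The driving diffusion}

Killing only reweights the joint law of the path and the field by
$\exp(-\sum_y\kappa_y\lambda_y)$, so we take $\kappa\equiv0$. As in
\cite{ST,LST1}, we compare the time reversals of one Markov process under different
entrance laws. Step 1 computes its potential measure, and Step 2 deduces (ii). In
Step 3, a comparison with other intensities on a star produces exponential
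martingales. They identify the driver in Step 4. Step 5 recovers the path from the
driver.

\medskip
\noindent{\bf Step 1:} The process $Z_t=(B_t,\Lambda(t))$ is Markov. Its law
$\mathbf P_w$ from a state $w$ depends neither on $\alpha$ nor on $x_0$. Let
$U=\int_0^\infty\Pb(Z_t\in\cdot)\,dt$. This measure is $\sigma$-finite, because
$\E T_u<\infty$. Consider the measure on fields
\[
\mathfrak m(d\Lambda)=\prod_{y}d\Lambda_y\prod_e
W_e\,e^{-W_e(\Lambda_{e_-}+\Lambda_{e_+})}I_0(J_e)\,
Q^0_{\Lambda_{e_-},\Lambda_{e_+}}(d\Lambda|_{I_e}).
\]
The factor in front of $Q^0$ is the transition density of the squared Bessel
process of dimension $2$. So $\mathfrak m$ is invariant under subdivision.

\begin{lemma}\label{LemU}
On $\{\Lambda>0\}$ we have $U(dp,d\Lambda)=H_\alpha(p,\Lambda)\,dp\,\mathfrak m(d\Lambda)$,
where, for a constant $C$,
\[
H_\alpha(p,\Lambda)=C\,\Lambda_p^{1/2}\,\Lambda_{x_0}^{1/2-\alpha}\,
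\cZ_\alpha(\Lambda;p)\prod_{y\in V}\Lambda_y^{(\alpha-1)(1-\deg(y)/2)}.
\]
On the same set the law of $\lambda$ is $H_\alpha(x_0,\cdot)\,\mathfrak m$, with
$\Lambda_{x_0}=u$ and $d\Lambda_{x_0}$ erased.
\end{lemma}

\begin{proof}
By the occupation formula, $U(dp,\cdot)$ is $dp$ times the distribution of the
field under $\mathbf M_p$, for the graph subdivided at $p$. Combine \eqref{EqJoint}
and \eqref{EqPowers} with Lemma \ref{LemEdges} and \eqref{EqKey}, and sum over $n$.
This gives the formula with $C=\Gamma(\alpha+1)(\Delta/\prod_eW_e)^\alpha$. By the
matrix-tree theorem, $\Delta/\prod_eW_e$ is the sum, over spanning trees, of the
product of the $1/W_e$ over the edges outside the tree. This sum is invariant under
subdivision, so $C$ does not depend on $p$. The last assertion follows in the same
way from the last part of Lemma \ref{LemPath}.
\end{proof}

Let $|r|=\sum_er_e$, and let $\dist$ be the distance for the metric $dz/\Lambda_z$.

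\begin{lemma}\label{LemZ}
On any graph, $\cZ_{1/2}(\Lambda;p)=C'e^{-|r|/8}$, where $C'$ depends only on
$|E|-|V|$. On a tree, for $\alpha>0$,
\[
\cZ_\alpha(\Lambda;p)=\frac1{\Gamma(\alpha+1)}
\exp\Big(-\frac{(\alpha-1)^2}2|r|-\Big(\alpha-\frac12\Big)\dist(x_0,p)\Big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{LemKingman}, the sum of $2^m\theta_{m-1/2}(r)/m!$ over the $m$ of
either parity is $\sqrt\pi e^{-r/8}$. There are $2^{|E|-|V|+1}$ admissible choices
of parities. Together with \eqref{EqHalf}, this gives the first formula.

On a tree, choose a leaf $y$ which carries $\epsilon\in\{0,1\}$ ends of the
auxiliary link, and let $e=\{y,y'\}$ be its edge. Then $n_e=2j+\epsilon$ and
$k_y=j+\epsilon$, and there are $n_e!/(2^jj!)$ matchings at $y$. Each of them
produces $j$ links with both ends at $y'$, and moves the auxiliary end to $y'$ if
$\epsilon=1$. By Lemma \ref{LemPair}, each of these $j$ links multiplies
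$c/\Gamma(\alpha+k_{y'})$ by $2$. So deleting the leaf takes out of \eqref{EqZ} the
factor
\[
\sum_{j\ge0}\frac{\theta_{\alpha-1+\epsilon+2j}(r_e)}{j!\,\Gamma(\alpha+\epsilon+j)}
=e^{-(\alpha-1+\epsilon)^2r_e/2},
\]
by \eqref{EqSum}. We iterate. The case $\epsilon=1$ occurs exactly for the edges
between $x_0$ and $p$, and the last vertex contributes $1/\Gamma(\alpha+1)$.
\end{proof}

\noindent{\bf Step 2:} Write $Z^{\leftarrow t}=(Z_{t-v})_{0\le v\le t}$, and
disintegrate with respect to the starting point of this path:
\[
\int_0^\infty\Pb(Z^{\leftarrow t}\in\cdot)\,dt=\int U(dw)\,\check P_w.
\]
We denote by $\check Z=(\check B,\check\Lambda)$ both the canonical path under
$\check P_w$ and the path $Z^{\leftarrow T_u}$ under $\Pb$. For non-negative
functionals $G$ and $G'$, the Markov property of $Z$ at fixed times gives
\begin{equation}\label{EqA}
\int U(dw)\,\check E_w\big[G(\check Z_{[0,\delta]});\ \delta<\text{lifetime}\big]
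=\int U(dw)\,\mathbf E_w\big[G(Z^{\leftarrow\delta})\big],
\end{equation}
and
\begin{multline}\label{EqB}
\int_0^\infty\E\big[G(\check Z_{[0,t]})\,G'(\check Z_{t+\cdot});\ t<T_u\big]\,dt\\
=\int_{\{\Lambda_{x_0}\le u\}}U(dw)\,\mathbf E_w\big[G(Z^{\leftarrow T_u})\big]\,
\check E_w[G'].
\end{multline}
Here $T_u$ is the time at which $\Lambda_{x_0}$ exceeds $u$, and $w$ stands for
$\check Z_t$ in \eqref{EqB}.

Take $G'=1$ in \eqref{EqB}. The right side then depends on $\alpha$ only through
$U$, and $G$ may depend on the duration $t$. So for almost every $t$, on
$\{t<\check T\}$, the law of $\check Z_{[0,t]}$ at intensity $\alpha$ has density
$(H_\alpha/H_{1/2})(\check Z_t)$ with respect to its law at intensity $1/2$. By
Lemma \ref{LemU}, the corresponding density for $\lambda$ is
$(H_\alpha/H_{1/2})(\check Z_0)$. By Lemma \ref{LemZ} and \eqref{EqGrow}, the ratio
of these two densities is $M_t/M_0$. This proves (ii).

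\medskip
\noindent{\bf Step 3:} From now on $\alpha=1/2$. Fix a vertex $y$ of degree $d$.
Let $S$ be the union of the intervals adjacent to $y$, and let $S^\circ$ be $S$
without the neighbors of $y$. Let $O$ be the open set of states $(p,\Lambda)$ with
$p\in S^\circ$ and $\Lambda>0$, and let $\sigma$ be the exit time of $\check Z$
from $O$. Put $A_t=-\frac12\log\check\Lambda_y(t)$. For a vertex $o$ of $S$, let
\[
Y^o_t=\dist_t(o,\check B_t)-\tfrac12s(t)-\big(d-2+2\cdot\one_{\{o=y\}}\big)A_t,
\]
where $\dist_t$ is the distance inside $S$ for the metric
$dz/\check\Lambda_z(t)$.

\begin{lemma}\label{LemMart}
For $U$-almost every $w\in O$, under $\check P_w$, each $Y^o$ is a continuous local
martingale on $[0,\sigma)$ with bracket $s(t)$. Moreover $s(\sigma)=\infty$ a.s.\
on $\{\check B_\sigma\in S^\circ\}$.
\end{lemma}

\begin{proof}
Let $\gamma\in\{1,2\}$. We mark with a prime the objects attached to the graph $S$,
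the root $o$ and the intensity $\gamma+1/2$. Let $w'$ be the restriction of a state
$w$ to $S$, and let $h(w)=H'(w')/H_{1/2}(w)$. By Lemma \ref{LemU}, on $O$,
\[
h(w)\,U(dw)=U'(dw')\,\mathfrak n(d\Lambda|_{\tG\setminus S}),
\]
where the kernel $\mathfrak n$ depends on $w'$ only through the field at the
neighbors of $y$. A path which stays in $S^\circ$ has the same forward law in both
graphs, and it does not modify the field outside $S^\circ$. So \eqref{EqA}, applied
first on $\tG$ and then on $S$, gives
\[
\int_OU(dw)\,\check E_w\big[G\,h(\check Z_\delta);\ \delta<\sigma\big]
=\int_OU(dw)\,h(w)\,\check E'_{w'}\big[G;\ \delta<\sigma\big].
\]
Here $G$ is any non-negative functional of $\check Z_{[0,\delta]}$, and on the
right the field outside $S$ is that of $w$. Hence, for almost every $w$ and all
rational $\delta$, the law $\check P'_{w'}$ of $\check Z_{[0,\delta]}$ has, on
$\{\delta<\sigma\}$, the density $\mathcal E_\delta=h(\check Z_\delta)/h(w)$ with
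respect to $\check P_w$. By Lemma \ref{LemZ} and \eqref{EqGrow},
\[
\mathcal E_t=\exp\big(-\gamma(Y^o_t-Y^o_0)-\gamma^2s(t)/2\big),\qquad t<\sigma.
\]

Let $\sigma_k\uparrow\sigma$ be the first time at which $\min\check\Lambda$, or the
ordinary distance from $\check B$ to the neighbors of $y$, is at most $1/k$. The
process $\mathcal E$ is continuous and bounded on $[0,\sigma_{k+1}]$. Approximating
from above by rational times, we extend the density relation to all stopping times
bounded by $\sigma_k$. So $\mathcal E$ is a local martingale on $[0,\sigma)$, and
$Y^o$ is a continuous semimartingale. If $b$ is its finite variation part, It\^o's
formula gives $b=\frac\gamma2(\langle Y^o\rangle-s)$. As this holds for both
$\gamma=1$ and $\gamma=2$, we get $b=0$ and $\langle Y^o\rangle=s$.

For the last assertion take $\gamma=1$ and $o\ne y$. On
$\{\check B_\sigma\in S^\circ\}$, the field $\check\Lambda(\sigma)$ has a zero in
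$S^\circ$. This event is null under $\check P'_{w'}$, because the field dominates
that of a soup of intensity $3/2$, which is positive off $o$. By Fatou's lemma,
$\check P'_{w'}\ge\mathcal E_{\sigma-}\check P_w$ on the events prior to $\sigma$.
So $\mathcal E_{\sigma-}=0$ on our event, $\check P_w$-a.s. This forces
$s(\sigma)=\infty$, since a local martingale with finite bracket converges.
\end{proof}

\noindent{\bf Step 4:} We return to $\Pb$. By \eqref{EqB}, there is a countable
dense set of times $t$ with the following property. On $\{t<T_u\}$, the future of
$\check Z$ given $\check Z_{[0,t]}$ has the law $\check P_{\check Z_t}$, and
$\check Z_t$ a.s.\ avoids the exceptional sets of Lemma \ref{LemMart}.

The point $\check B_{\check T}$ lies in $S^\circ$ for some $y$. The path stays in
this open set from one of the times above until $\check T$. So
$s(\check T)=\infty$, by Lemma \ref{LemMart}.

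Consider a stopping time before $\check T$ at which $\check B$ is at $y$.
Approximate it from above by stopping times with values in the dense set, and
localize with the $\sigma_k$. We find that the $Y^o$ are local martingales with
bracket $s$, from this time until the next exit from $O$. The filtration contains
$\lambda$ at time $0$, so this holds conditionally on $\lambda$.

We now use the clock $s$. Number the edges adjacent to $y$ from $1$ to $d$. Let $R$
be the distance from $y$ to $\check B$, and let $R_j$ equal $R$ on the $j$-th edge
and $0$ elsewhere. Let $r_j$ be the current length of that edge, and $o_j$ its far
end. Then $\dist(o_j,\check B)=r_j+R-2R_j$, so that
\[
Y^y=R-\tfrac12s-d\cdot A,\qquad
\tfrac12(Y^y-Y^{o_j})=R_j-\tfrac12r_j-A.
\]
The first identity gives $\langle R\rangle=s$. By the occupation formula, the set
$\{R=0\}$ is then Lebesgue null, and
$d\langle R_j\rangle=\one_{\{R_j>0\}}ds$. By \eqref{EqGrow} we also have
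$dr_j=\one_{\{R_j>0\}}ds$. The process $A$ increases only when $R=0$. Hence, for
smooth functions $f_j$ with $\sum_jf_j'(0)=0$, It\^o's formula shows that
\[
\sum_jf_j(R_j)-\frac12\sum_j\int(f_j''+f_j')(R_j)\,\one_{\{R_j>0\}}\,ds
\]
is a local martingale. This is the martingale problem of the Walsh Brownian motion
with equal weights and drift $1/2$. It is well posed, by \cite{BPY} and Girsanov's
theorem. Since $s(\check T)=\infty$, the description holds until $R_j=r_j$ for some
$j$, and forever if this never happens. Applying it at time $0$, and then at each
arrival at a vertex different from the previous one, gives Definition
\ref{DefGrow}.

\medskip
\noindent{\bf Step 5:} Fix $z$ inside $I_e$. Let $\Psi_s(z)$ be the current length
of $[e_-,z]$. When $\check B$ is in $I_e$, let $\xi_s$ be the current length of
$[e_-,\check B]$. By \eqref{EqGrow},
\[
d\Psi_s(z)=\one_{\{\check B\in I_e,\ \xi_s<\Psi_s(z)\}}\,ds.
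\]
From a visit to $V$ until the next time at which $\xi=\Psi(z)$, the length
$\Psi(z)$ grows exactly during the excursions into $I_e$ from $e_-$. So it is
determined by the driver. From that time until the next visit to $V$, the process
$\mathsf b_s=\xi_s-s/2$ is a Brownian motion in the filtration of $\check Z$, by
Step 4. The difference $\Theta=\Psi(z)-\xi$ then solves the Bass-Burdzy equation
\cite{BB}
\[
d\Theta_s=\big(\one_{\{\Theta_s>0\}}-\tfrac12\big)\,ds-d\mathsf b_s.
\]
Its drift is bounded and measurable, so it has a pathwise unique strong solution
\cite{Zv}. By continuity, the two regimes alternate finitely often in bounded time.

Thus $\Psi(z)$ is a function of $\lambda$ and the driver, for all $z$ in a
countable dense set, and then for all $z$. We recover $\check B$ as
$\Psi_s^{-1}(\xi_s)$, the field as $\check\Lambda_z=1/\partial_z\Psi_s(z)$, and the
time as $t=\int(\lambda_z-\check\Lambda_z)\,dz$. This completes the proof of
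Theorem \ref{ThmDriver}. \qed

\end{document}
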